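\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\n}{\mathfrak n}
\newcommand{\ham}{\mathfrak{ham}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\Mg}{\mathbb M_{\g}(S)}
\newcommand{\HMg}{\mathcal H\mathbb M_{\g}(S)}
\newcommand{\Gg}{\mathcal G_{\g}(S)}
\newcommand{\Tg}{\mathcal T_{\g}(S)}
\newcommand{\Thg}{\hat{\mathcal T}_{\g}(S)}
\newcommand{\Qg}{\mathcal Q_{\g}(S)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hit}{Hit}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
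\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Moduli Spaces of Higher Complex Structures\\ in All Lie Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every complex simple Lie algebra $\g$, we construct a group of higher diffeomorphisms acting on Thomas' $\g$-complex structures on a closed surface $S$ of genus at least $2$. We prove that the quotient is canonically a vector bundle over Teichm\"uller space, diffeomorphic to the Hitchin component. In rank two, including type $G_2$, we give a canonical diffeomorphism that commutes with the mapping class group. For classical $\g$, Thomas defined a moduli space and conjectured it to be canonically homeomorphic to the Hitchin component. We show that his space agrees with ours in types $A$, $B$ and $C$, and that in type $D$ it is infinite-dimensional, so that the conjecture is false as stated. The proofs combine Nolte's method of harmonic representatives with a commutative product on the centralizer of a principal nilpotent element.
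\end{abstract}

\section{Introduction}

Fix a closed, connected, oriented surface $S$ of genus $g\geq 2$. Let $\g$ be a complex simple Lie algebra with exponents $1=m_1<m_2\leq\dots\leq m_r$, and let $G_\bbR$ be the adjoint group of its split real form. Hitchin \cite{Hit} found a component $\Hit(S,G_\bbR)$ of the $G_\bbR$-character variety of $S$ that contains Teichm\"uller space $\mathcal T(S)$ and is a cell of dimension $(2g-2)\dim\g$. He asked what geometric structures it parametrizes.

For $\g=\mathfrak{sl}_n$, Fock and Thomas \cite{FT} proposed higher complex structures as an answer. These are considered up to higher diffeomorphisms, which are Hamiltonian diffeomorphisms of $T^*S$ preserving the zero section. Nolte \cite{Nol} proved that the quotient is a vector bundle over $\mathcal T(S)$, and identified it canonically with the Hitchin component when $n=3$.

Thomas \cite{Tho} extended the notion to all $\g$. A \emph{$\g$-complex structure} is a field of conjugacy classes of $\g$-valued one-forms whose values on nonzero tangent vectors are commuting principal nilpotent elements. For classical $\g$ he used the defining representation to let higher diffeomorphisms act, obtained a quotient $\Thg$, and conjectured that it is canonically homeomorphic to $\Hit(S,G_\bbR)$. For exceptional $\g$ no such action has been available. Kydonakis, Reid and Thomas \cite[\S2.1]{KRT} record that the moduli space of $\g$-complex structures remains to be constructed for general $\g$.

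We construct it here. Write $\Mg$ for the space of $\g$-complex structures. In Section \ref{sec-group} we define, by a procedure independent of the type of $\g$, a group $\Gg$ acting on $\Mg$, and we put $\Tg=\Mg/\Gg$ with the quotient topology. Let $\Qg$ be the vector bundle over $\mathcal T(S)$ with fiber $\bigoplus_{i\geq2}H^0(\Sigma,K_\Sigma^{m_i+1})$ over $\Sigma$.

\begin{theorem}\label{main}
Let $\g$ be any complex simple Lie algebra.
\begin{enumerate}[label=(\alph*)]
\item There is a canonical $\Mod(S)$-equivariant homeomorphism $\Tg\to\Qg$. With the resulting smooth structure, $\Tg$ is diffeomorphic to $\Hit(S,G_\bbR)$, and it is canonically and equivariantly isomorphic to the normal bundle of the Fuchsian locus.
\item If $\g$ has rank two, there is a canonical $\Mod(S)$-equivariant diffeomorphism $\Tg\to\Hit(S,G_\bbR)$.
\end{enumerate}
\end{theorem}

Here \emph{canonical} means that no reference data on $S$ are chosen. In type $A$ the theorem is Nolte's. Statement (b) is new for $\mathrm{PSp}(4,\bbR)$ and $G_2$. It uses Labourie's theorem on rank two Hitchin components \cite{Lab17}, whose analogue fails in higher rank \cite{SS}. When $r\geq3$ we do not claim that the diffeomorphism onto $\Hit(S,G_\bbR)$ in (a) is canonical or equivariant.

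The strategy comes from \cite{Nol}: split the group as $\Diff_0(S)\ltimes\mathcal N$ with $\mathcal N$ nilpotent, and apply the Hodge decomposition one degree at a time to find a unique harmonic point in each $\mathcal N$-orbit. Two further ingredients are needed. The first is the group itself. The centralizer $\z$ of a principal nilpotent element is a commutative associative algebra in a natural way, and our Hamiltonians are certain $\z$-valued polynomials on $T^*S$. The second is a replacement for Nolte's Realization Lemma, which controls the failure of the action to be free. We factor the complexification of $\mathcal N$ in two ways, and find that the orbits of $\mathcal N$ are those of another group that does act freely.

\subsection{Compatibility with Gauge Theory}

In \cite{KRT}, $\g$-complex structures are realized by one-forms $\Phi$ with values in an adjoint bundle, called Fock fields. For $\g=\mathfrak{sl}_n$ it is shown there that infinitesimal higher diffeomorphisms become variations $\dot\Phi=d_A\eta$, where $d_A\Phi=0$ and $\eta$ centralizes $\Phi$. These variations make sense for every $\g$, and our group integrates them.

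\begin{theorem}\label{gauge}
Two $\g$-complex structures lie in the same $\Gg$-orbit if and only if they are joined by a smooth path along which, up to gauge transformations, $\dot\Phi_t=d_{A_t}\eta_t$. Here $d_{A_t}\Phi_t=0$, and $\eta_t$ is a smooth family of sections of the centralizer of $\Phi_t$.
\end{theorem}

So $\Tg$ can be described without reference to our definition of $\Gg$. We do not use the flatness equation of \cite{KRT}, for which the conjectured global existence and uniqueness was recently disproved \cite{Cha}.

\subsection{Thomas' Conjecture}

\begin{theorem}\label{classical}
Let $\Thg$ be Thomas' moduli space.
\begin{enumerate}[label=(\alph*)]
\item In types $A$, $B$ and $C$, we have $\Thg=\Tg$. In particular $\Thg$ is homeomorphic to the Hitchin component, and canonically so in rank two.
\item In type $D_n$, $n\geq4$, there is a continuous injection $C^\infty(S,\bbR)\to\Thg$. So $\Thg$ is not homeomorphic to the Hitchin component, or to any finite-dimensional manifold.
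\end{enumerate}
\end{theorem}

It is stated in \cite{Tho} that $\Thg$ is a contractible manifold of complex dimension $(g-1)\dim\g$ for classical $\g$. Theorem \ref{classical} confirms this in types $B$ and $C$ and refutes it in type $D$. What is missing in type $D$ is a family of Hamiltonians corresponding to the Pfaffian. The group $\Gg$ contains them, and Theorem \ref{main} is the repaired statement.

\subsection{Outline of the Paper}

Section \ref{sec-algebra} constructs the product on $\z$, and Section \ref{sec-structures} uses it to encode $\g$-complex structures as modules of polynomials. We define $\Gg$ in Section \ref{sec-group} and prove Theorem \ref{gauge} in Section \ref{sec-variation}. Harmonic representatives are produced in Section \ref{sec-harmonic}, and Theorem \ref{main} is deduced in Section \ref{sec-hitchin}. Section \ref{sec-classical} treats Thomas' spaces.

\section{The Principal Centralizer as an Algebra}\label{sec-algebra}

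In type $A$ one can multiply elements of a centralizer as matrices. This section provides a substitute in every type.

Let $G$ be the adjoint group of $\g$. Fix a principal $\mathfrak{sl}_2$-triple $(e,h,f)$ in the split real form $\g_\bbR$, with $[h,e]=2e$ and $[e,f]=h$. Let $\z$ be the centralizer of $e$ in $\g$. We use the following results of Kostant \cite{Kos59,Kos63}.
\begin{itemize}
\item Principal nilpotent elements form one $G$-orbit. The centralizer of any regular element is abelian of dimension $r$.
\item We have $\z=\bigoplus_{m\geq1}\z_m$, where $\z_m=\{a\in\z:[h,a]=2ma\}$ has dimension the multiplicity of $m$ as an exponent. Also $\z_1=\bbC e$ and $\sum_i(2m_i+1)=\dim\g$.
\item An element of $\z$ is principal nilpotent exactly when its $\z_1$-component is nonzero.
\item The stabilizer of $e$ in $G$ is connected, so it acts trivially on $\z$.
\end{itemize}
Let $D:\z\to\z$ be multiplication by $m$ on $\z_m$. For $a,b\in\z$ define
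\[
X_a=\tfrac12[D^{-1}a,f]\in\g,\qquad ab=[X_a,D^{-1}b].
\]
Up to normalization, this bilinear map was studied by Panyushev \cite[\S5]{Pan}. Ra\"is \cite{Rai} relates it to the convolution of invariants of Arnold and Givental, which is tied to the local algebras of simple singularities \cite{Giv}. We prove what we need directly.

\begin{lemma}\label{algebra}
This product makes $\z$ a commutative associative algebra with unit $e$, defined over $\bbR$, with $\z_k\z_l\subset\z_{k+l-1}$. Moreover
\begin{equation}\label{eq-X}
[X_a,e]=a,\qquad [X_a,b]=a\,Db\qquad(a,b\in\z).
\end{equation}
\end{lemma}

\begin{proof}
The Jacobi identity gives $[X_a,e]=\frac12[D^{-1}a,[f,e]]=a$. Hence $[[X_a,b],e]=[a,b]=0$, so the product takes values in $\z$ and \eqref{eq-X} holds. Since $\z$ is abelian, $[[a,f],b]$ is symmetric in $a,b\in\z$, which gives commutativity. The claims on the unit, the grading and the real structure are immediate.

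Let $L_a=(\ad X_a)|_\z$. By \eqref{eq-X}, the element $[X_a,X_b]-X_{aDb-bDa}$ commutes with $e$. It therefore commutes with $\z$, and $[L_a,L_b]=L_{aDb-bDa}$. Take $a\in\z_k$, $b\in\z_l$, $c\in\z_m$. Applying this identity to $c$ and dividing by $m$ gives
\begin{equation}\label{eq-assoc}
(l+m-1)\,a(bc)-(k+m-1)\,b(ac)=(l-k)\,c(ab).
\end{equation}
Put $x=a(bc)-c(ab)$ and $y=b(ac)-c(ab)$. Then \eqref{eq-assoc} reads $(l+m-1)x=(k+m-1)y$. The same formula with $(b,c,a)$ in place of $(a,b,c)$ reads $(k+m-1)y=(m-l)x$. So $(2l-1)x=0$, and the product is associative.
\end{proof}

The algebra $\z$ is local with maximal ideal $\bigoplus_{m\geq2}\z_m$. Its units are the principal nilpotent elements it contains. For a unit $u$, define linear maps $\theta_u$ and $R_u$ of $\z$ by
\[
\theta_u(a)=u^{m-1}a,\qquad R_u(a)=u\,\theta_u(a)=u^ma\qquad(a\in\z_m).
\]
Both are invertible, $\theta_u$ is an algebra automorphism, and $R_ue=u$.

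\begin{lemma}\label{normalizer}
The restrictions to $\z$ of the elements of $G$ that preserve $\z$ are exactly the maps $R_u$.
\end{lemma}

\begin{proof}
For $a\in\z_m$ we have $R_u(w^ma)=u^m\theta_u(w)^ma$, so $R_uR_w=R_{R_uw}$. Thus the $R_u$ form a Lie group. It is parametrized by the units and so is connected. Differentiating at $u=e$ shows that its Lie algebra is $\{L_a\}$. As $L_a=(\ad X_a)|_\z$, every $R_u$ is induced by an element of $G$.

Conversely, suppose that an element of $G$ preserves $\z$ and sends $e$ to $u$. Then $u$ is a unit. After composing with an element inducing $R_u^{-1}$, it fixes $e$ and so acts trivially on $\z$.
\end{proof}

\begin{example}\label{ex-classical}
Let $\g$ be classical, and let $\varepsilon_k$ be the $k$-th matrix power of $e$ in the defining representation. In type $A_r$ the algebra $\z$ has basis $\varepsilon_1,\varepsilon_2,\dots,\varepsilon_r$. In types $B_r$ and $C_r$ it has basis $\varepsilon_1,\varepsilon_3,\dots,\varepsilon_{2r-1}$. Since $\ad X_a$ is a derivation of the matrix algebra, \eqref{eq-X} shows that the product in $\z$ of $\varepsilon_k$ and $\varepsilon_l$ is $\varepsilon_{k+l-1}$.

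In type $D_n$, the element $e$ has Jordan blocks of sizes $2n-1$ and $1$ on orthogonal subspaces. Let $v$ span the kernel of the first block and $v_0$ span the second subspace. A basis of $\z$ consists of $\varepsilon_1,\varepsilon_3,\dots,\varepsilon_{2n-3}$ and the element $s\in\z_{n-1}$ given by $s(x)=\langle v,x\rangle v_0-\langle v_0,x\rangle v$. After scaling $s$, we have the matrix identities
\begin{equation}\label{eq-s}
s\circ e=e\circ s=0,\qquad s\circ s=\varepsilon_{2n-2}\neq0.
\end{equation}
\end{example}

\section{$\g$-Complex Structures via Polynomials}\label{sec-structures}

We now give two descriptions of $\g$-complex structures. One is by tensors, and the other is by modules on which a group will be able to act.

Let $\Phi_x:T_xS\to\g$ be a real-linear map with commuting values, such that $\Phi_x(v)$ is principal nilpotent for all $v\neq0$. After conjugation $\Phi_x$ takes values in $\z$. Its $\z_1$-component is then a real-linear isomorphism $T_xS\to\bbC$, well defined up to a complex scalar by Lemma \ref{normalizer}. We call $\Phi_x$ \emph{admissible} if this isomorphism preserves orientation.

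\begin{definition}[\cite{Tho}, see also \cite{KRT}]
A \emph{$\g$-complex structure} assigns to each $x\in S$ a $G$-conjugacy class of admissible maps, in a way that is locally represented by a smooth $\g$-valued one-form $\Phi$. The $\z_1$-component defines the \emph{underlying complex structure} $\Sigma(\Phi)$.
\end{definition}

\subsection{Coordinates}

Let $\Sigma$ be a complex structure on $S$, always assumed compatible with the orientation, and let $z$ be a local coordinate on $\Sigma$. The element $\Phi(\del_z)$ is principal nilpotent. Conjugating it to $e$ gives the \emph{normal form}
\begin{equation}\label{eq-normal}
\Phi=e\,dz+\mu\,d\bar z,\qquad \mu=\sum_m\mu_m,\quad \mu_m\in\z_m,\quad|\mu_1|<1,
\end{equation}
where $\z_1$ is identified with $\bbC$. It is unique because the stabilizer of $e$ acts trivially on $\z$. Note that we index by exponents, so our $\mu_m$ is called $\mu_{m+1}$ in \cite{FT,Nol}.

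Passing to another coordinate $w$ applies $R_{w'(z)e}$. So $\mu$ is globally a $(0,1)$-form with values in
\[
\mathcal L_\Sigma=\bigoplus_{m}K_\Sigma^{-m}\otimes\z_m.
\]
In the same way, the centralizers of the local forms $\Phi$ glue to a bundle $Z(\Phi)$ isomorphic to $\mathcal L_\Sigma$. We give $\Mg$ the $C^\infty$ topology of the forms $\mu$.

We have $\Sigma=\Sigma(\Phi)$ exactly when $\mu_1=0$. So a $\g$-complex structure is the same as a complex structure $\Sigma$ together with sections $\mu_m$ of $K_\Sigma^{-m}\overline K_\Sigma\otimes\z_m$ for $m\geq2$. Following \cite{Nol}, we call these \emph{natural coordinates}. The group $\Diff^+(S)$ acts on them by pushforward.

\subsection{Modules}

Sections of $\Sym(T^\bbC S)$ are fiberwise polynomial functions on $T^*S$. Let $p,\bar p$ correspond to $\del_z,\del_{\bar z}$. We use the Poisson bracket
\[
\{F,F'\}=\del_pF\,\del_zF'+\del_{\bar p}F\,\del_{\bar z}F'-\del_zF\,\del_pF'-\del_{\bar z}F\,\del_{\bar p}F',
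\]
which extends the Lie bracket of vector fields. By Lemma \ref{algebra}, extending it $\z$-bilinearly makes the sections of $\Sym(T^\bbC S)\otimes\z$ a Poisson algebra.

We say that $\Sym^k(T^\bbC S)\otimes\z_m$ has \emph{degree} $m$ and \emph{weight} $k-m+1$. The product adds weights, and the bracket adds weights and subtracts $1$. The parts of weight $0$ and $1$ are
\[
\mathcal O=\bigoplus_m\Sym^{m-1}(T^\bbC S)\otimes\z_m,\qquad \mathcal J=\bigoplus_m\Sym^{m}(T^\bbC S)\otimes\z_m.
\]
So $\mathcal O$ is a bundle of local algebras, $\mathcal J$ is a bundle of $\mathcal O$-modules, and $\Gamma(\mathcal J)$ is a Lie algebra acting on $\Gamma(\mathcal O)$ by derivations.

For a $\z$-valued function $\eta=\sum\eta_m$, write $\hat\eta=\sum\eta_mp^m$. This identifies $\mathcal L_\Sigma$ with the part of $\mathcal J$ not involving $\bar p$. The sections of $\mathcal L_\Sigma$ form a Lie subalgebra, since
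\begin{equation}\label{eq-brackets}
\{\hat\eta,\hat\zeta\}=(D\eta\,\del\zeta-\del\eta\,D\zeta)^{\wedge}.
\end{equation}
Here $\del=\del_z$ and $\delbar=\del_{\bar z}$. We also have $\{\hat\eta,\bar p\}=-(\delbar\eta)^\wedge$, where $\bar p$ stands for $\bar p\otimes e$. The bracket \eqref{eq-brackets} is of the type considered by Balinskii and Novikov \cite{BN}.

If $\Phi=\Phi_1dz+\Phi_2d\bar z$ is $\z$-valued and $H\in\mathcal J$, let $H(\Phi)\in\z$ be the result of substituting $p=\Phi_1$ and $\bar p=\Phi_2$. For $H=F\otimes a$ of degree $m$,
\[
H(R_u\Phi)=u^m\theta_u(F(\Phi))\,a=R_u(H(\Phi)).
\]
By Lemma \ref{normalizer}, evaluation is therefore a well-defined bundle map $\mathcal J\to Z(\Phi)$ for any $\g$-complex structure. Let $I_\Phi\subset\mathcal J$ be its kernel. In normal form $\hat\eta(\Phi)=\eta$, so
\begin{equation}\label{eq-split}
\mathcal J=I_\Phi\oplus\mathcal L_\Sigma,\qquad H-\widehat{H(\Phi)}\in I_\Phi.
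\end{equation}

\begin{proposition}\label{modules}
The map $\Phi\mapsto I_\Phi$ is a bijection from $\Mg$ to the set of sub-bundles of $\mathcal J$ that are locally of the form $\mathcal OC$, where the degree $1$ part of $C$ is a nowhere vanishing $(0,1)$-vector field for some complex structure. That complex structure is $\Sigma(\Phi)$, and one may take $C=\bar p-\hat\mu$. Moreover, $\Gamma(I_\Phi)$ is a Lie subalgebra of $\Gamma(\mathcal J)$.
\end{proposition}

\begin{proof}
In a coordinate on $\Sigma$, the hypothesis says that the degree $1$ part of $C$ is $\alpha\bar p-\beta p$ with $|\beta|<|\alpha|$. The map
\[
\mathcal O\oplus\mathcal L_\Sigma\to\mathcal J,\qquad(b,w)\mapsto bC+w
\]
preserves the filtration by degree. On graded pieces it is $(b,w)\mapsto b(\alpha\bar p-\beta p)+w$, which is bijective. So it is an isomorphism, and $\mathcal OC$ has corank $r$.

Write $\bar p=bC+\hat\mu$. In degree $1$ we find $b_1=1/\alpha$ and $\mu_1=\beta/\alpha$. Thus $b$ is a unit and $\mathcal OC=\mathcal O(\bar p-\hat\mu)$. This module is contained in $I_\Phi$ for $\Phi=e\,dz+\mu\,d\bar z$, and they are equal because both have corank $r$. Every $\Phi$ arises in this way, and $I_\Phi$ determines $\mu$ by \eqref{eq-split}.

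Finally, for local sections $b,b'$ of $\mathcal O$,
\[
\{bC,b'C\}=\big(b\{C,b'\}-b'\{C,b\}+\{b,b'\}C\big)\,C,
\]
and the coefficient of $C$ has weight $0$.
\end{proof}

\section{Higher Diffeomorphism Groups}\label{sec-group}

The \emph{Hamiltonians of type $\g$} are the real sections of $\mathcal J$:
\[
\ham=\bigoplus_m\Gamma(\Sym^m TS)\otimes(\z_m\cap\g_\bbR).
\]
The degree $1$ part of $\ham$ is the Lie algebra of vector fields. Let $\n$ be the sum of the parts of degree at least $2$, and let $\n_\bbC\subset\Gamma(\mathcal J)$ be its complexification. A bracket of elements of degrees $k$ and $l$ has degree $k+l-1$, so these Lie algebras are nilpotent. Let $\mathcal N=\exp\n$ and $\mathcal N_\bbC=\exp\n_\bbC$ be the groups defined by the Baker--Campbell--Hausdorff formula. Diffeomorphisms act on them by pushforward.

\begin{definition}
The \emph{higher diffeomorphism group of type $\g$} is $\Gg=\Diff_0(S)\ltimes\mathcal N$.
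\end{definition}

A diffeomorphism $\phi$ acts on sections of $\Sym(T^\bbC S)\otimes\z$ by $\phi_*$. An element $\exp H\in\mathcal N_\bbC$ acts by the finite sum $\exp(\ad H)$, where $\ad H=\{H,\cdot\}$. Together these define an action of $\Diff^+(S)\ltimes\mathcal N_\bbC$ by Poisson automorphisms that preserve weights.

\begin{proposition}\label{action}
The group $\Diff^+(S)\ltimes\mathcal N_\bbC$ acts on $\Mg$ by $\Gamma(I_{\gamma\Phi})=\gamma\,\Gamma(I_\Phi)$. Diffeomorphisms act by pushforward, and $\mathcal N_\bbC$ preserves underlying complex structures.
\end{proposition}

\begin{proof}
For diffeomorphisms this is naturality. An element $\gamma\in\mathcal N_\bbC$ is a multiplicative differential operator preserving $\Gamma(\mathcal O)$ and $\Gamma(\mathcal J)$. So it carries the local sections of $\mathcal OC$ onto those of $\mathcal O\gamma(C)$. Since $\gamma(C)$ and $C$ have the same degree $1$ part, Proposition \ref{modules} applies.
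\end{proof}

We may now define $\Tg=\Mg/\Gg$. As $\Diff^+(S)$ normalizes $\Gg$, the mapping class group acts on $\Tg$.

\begin{example}
The exponents of $G_2$ are $1$ and $5$. So $\z\cong\bbC[x]/(x^2)$ and $\Gg=\Diff_0(S)\ltimes\Gamma(\Sym^5TS)$, with $\mathcal N$ abelian. A $\g$-complex structure is a Riemann surface $\Sigma$ with a section of $K_\Sigma^{-5}\overline K_\Sigma$.
\end{example}

\begin{lemma}\label{flows}
Every smooth path $H_t\in\ham$ generates a smooth path $\gamma_t\in\Gg$ with $\gamma_0=1$ and $\dot\gamma_t=(\ad H_t)\circ\gamma_t$. Every element of $\Gg$ is $\gamma_1$ for some $H_t$.
\end{lemma}

\begin{proof}
Write $H_t=V_t+H_t^+$ with $V_t$ a vector field and $H_t^+\in\n$. Let $\phi_t$ be the flow of $-V_t$. Since $\ad V_t$ is the Lie derivative, $\gamma_t=(\phi_t)_*\exp(\ad Y_t)$ solves the equation provided that
\[
\sum_{k\geq0}\frac{(\ad Y_t)^k\dot Y_t}{(k+1)!}=(\phi_t)_*^{-1}H_t^+,\qquad Y_0=0.
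\]
This expresses each graded part of $\dot Y_t\in\n$ through parts of lower degree, so it is solved by finitely many integrations. For the second claim, differentiate $(\phi_t)_*\exp(t\ad Y)$ for an isotopy $\phi_t$ and $Y\in\n$.
\end{proof}

\section{The First Variation Formula}\label{sec-variation}

We compute the infinitesimal action and then recognize it in gauge theory. In type $A$, Proposition \ref{variation} is due to Fock and Thomas \cite{FT}, and the gauge-theoretic interpretation to Kydonakis, Reid and Thomas \cite{KRT}. Throughout, normal forms are taken with respect to a fixed $\Sigma$.

\begin{proposition}\label{variation}
Let $H_t\in\ham$ generate $\gamma_t$, and let $\Phi_t$ be a smooth path in $\Mg$. Then $\Phi_t=\gamma_t\Phi_0$ for all $t$ if and only if
\begin{equation}\label{eq-variation}
\dot\mu=\delbar\eta+D\eta\,\del\mu-\del\eta\,D\mu,\qquad\text{where }\eta=H_t(\Phi_t).
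\end{equation}
\end{proposition}

\begin{proof}
Write $I_t=I_{\Phi_t}$. A smooth family of sub-bundles is constant exactly when every smooth family of sections of it has its $t$-derivative in the same family of sub-bundles. Apply this to $\gamma_t^{-1}I_t$. We find that $\Phi_t=\gamma_t\Phi_0$ for all $t$ if and only if
\[
\dot F_t-\{H_t,F_t\}\in\Gamma(I_t)\qquad\text{for every smooth family }F_t\in\Gamma(I_t).
\]
By the Leibniz rule it is equivalent to check this on the local generators $C_t=\bar p-\hat\mu_t$. Since $\Gamma(I_t)$ is a Lie subalgebra, \eqref{eq-split} lets us replace $H_t$ by $\hat\eta$. By \eqref{eq-brackets},
\[
\dot C_t-\{\hat\eta,C_t\}=\big(-\dot\mu+\delbar\eta+D\eta\,\del\mu-\del\eta\,D\mu\big)^\wedge.
\]
This lies in $\mathcal L_\Sigma$, so it lies in $I_t$ exactly when it vanishes.
\end{proof}

\begin{proposition}\label{gauge-variation}
Let $\Phi$ locally represent a $\g$-complex structure, and let $\eta$ be a section of its centralizer. Connections with $d_A\Phi=0$ exist locally. For any of them, the variation $\dot\Phi=d_A\eta$ changes the normal form by $\dot\mu=\delbar\eta+D\eta\,\del\mu-\del\eta\,D\mu$.
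\end{proposition}

\begin{proof}
By gauge covariance we may assume that $\Phi=e\,dz+\mu\,d\bar z$. Take $A=X_{\del\mu}\,d\bar z$. Then \eqref{eq-X} gives $d_A\Phi=0$ and
\[
d_A\eta=\del\eta\,dz+(\delbar\eta+\del\mu\,D\eta)\,d\bar z
=(\delbar\eta+D\eta\,\del\mu-\del\eta\,D\mu)\,d\bar z+[X_{\del\eta},\Phi].
\]
The last term is an infinitesimal conjugation, so it does not affect the normal form.

Any other such connection differs from $A$ by $B=B_1dz+B_2d\bar z$ with $[B_1,\mu]=[B_2,e]$. It remains to see that $[B,\eta]$ is an infinitesimal conjugation at each point. For small $\tau$ the element $e+\tau B_1$ is regular, so its centralizer is abelian and varies smoothly with $\tau$. Choose curves $\eta(\tau)$ and $\mu(\tau)$ in it through $\eta$ and $\mu$. Differentiating the three commutation relations at $\tau=0$ gives
\[
[B_1,\eta]=[\eta',e],\qquad[B_1,\mu]=[\mu',e],\qquad[\mu',\eta]=[\eta',\mu].
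\]
The second equation shows that $B_2-\mu'\in\z$, so the third gives $[B_2,\eta]=[\eta',\mu]$. Thus $[B,\eta]=[\eta',\Phi]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauge}]
Two structures in one orbit are joined by a path of the stated kind by Lemma \ref{flows} and Propositions \ref{variation} and \ref{gauge-variation}.

Conversely, let such a path be given. The evaluation map $\mathcal J\to Z(\Phi_t)$ is surjective already on real elements. Indeed, it preserves filtrations, and on graded pieces it sends $v^m\otimes a$ to $\lambda(v)^ma$, where $\lambda:T_xS\to\bbC$ is the $\z_1$-component of $\Phi_t$ and is onto. So there is a smooth path $H_t\in\ham$ with $H_t(\Phi_t)=\eta_t$. By Proposition \ref{gauge-variation} equation \eqref{eq-variation} holds, and Proposition \ref{variation} gives $\Phi_1=\gamma_1\Phi_0$ for the endpoints of the path.
\end{proof}

\section{Harmonic $\g$-Complex Structures}\label{sec-harmonic}

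We now find a distinguished point in each $\mathcal N$-orbit. Fix a complex structure $\Sigma$, and use natural coordinates for the structures $\Phi$ with $\Sigma(\Phi)=\Sigma$. Put
\[
\n_\Sigma=\Gamma(\mathcal L_\Sigma)\cap\n_\bbC,\qquad\mathcal N_\Sigma=\exp\n_\Sigma.
\]
Let $\n^m_\bbC$ be the ideal of elements of $\n_\bbC$ whose terms all have degree at least $m$.

\subsection{A Realization Lemma}

The group $\mathcal N$ does not act freely. As explained in \cite[\S7]{Nol}, one must then rule out that an element with no visible effect in low degrees identifies two harmonic structures. We do so by exchanging $\mathcal N$ for $\mathcal N_\Sigma$.

\begin{lemma}\label{factor}
Let $\mathfrak a$ and $\mathfrak b$ be real Lie subalgebras of $\n_\bbC$ such that
\[
\n_\bbC^m=(\mathfrak a\cap\n_\bbC^m)+(\mathfrak b\cap\n_\bbC^m)+\n_\bbC^{m+1}\qquad\text{for all }m\geq2.
\]
Then $\mathcal N_\bbC=(\exp\mathfrak a)(\exp\mathfrak b)$.
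\end{lemma}

\begin{proof}
We show that $\exp\n^m_\bbC\subset(\exp\mathfrak a)(\exp\mathfrak b)$ by descending induction. For large $m$ the left side is trivial. Given $F\in\n_\bbC^m$, write $F\equiv x+y$ modulo $\n_\bbC^{m+1}$ as in the hypothesis. Since $[\n^m_\bbC,\n^m_\bbC]\subset\n_\bbC^{m+1}$, we have $\exp(-x)\exp(F)\exp(-y)\in\exp\n_\bbC^{m+1}$. As $\exp\mathfrak a$ and $\exp\mathfrak b$ are subgroups, the claim follows.
\end{proof}

\begin{lemma}[Realization Lemma]\label{realization}
If $\Sigma(\Phi)=\Sigma$, then $\mathcal N\Phi=\mathcal N_\bbC\Phi=\mathcal N_\Sigma\Phi$.
\end{lemma}

\begin{proof}
Let $\mathfrak b=\Gamma(I_\Phi)\cap\n_\bbC$. By Proposition \ref{modules} this is a subalgebra and $\exp\mathfrak b$ fixes $\Phi$. So it suffices to verify the hypothesis of Lemma \ref{factor} for $\mathfrak a=\n_\Sigma$ and for $\mathfrak a=\n$.

Let $F\in\n_\bbC^m$. Evaluation does not lower degrees, so the decomposition $F=\widehat{F(\Phi)}+(F-\widehat{F(\Phi)})$ settles the case $\mathfrak a=\n_\Sigma$. For $\mathfrak a=\n$, let $w$ be the degree $m$ part of $\widehat{F(\Phi)}$, and put $x=w+\bar w\in\n$. Conjugation on $\z$ is taken with respect to $\g_\bbR$. The term $\bar w$ is divisible by $\bar p$ and $\mu_1=0$, so $\bar w(\Phi)$ has only terms of degree greater than $m$. Hence the same is true of $(F-x)(\Phi)$. By \eqref{eq-split}, $F-x\in(\mathfrak b\cap\n_\bbC^m)+\n_\bbC^{m+1}$.
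\end{proof}

\begin{lemma}\label{leading}
Let $w\in\n_\Sigma\cap\n_\bbC^m$ have degree $m$ part $w_m$. Then $\exp w$ leaves $\mu_k$ unchanged for $k<m$ and replaces $\mu_m$ by $\mu_m+\delbar w_m$.
\end{lemma}

\begin{proof}
Locally $\exp(\ad w)(\bar p-\hat\mu)=\bar p-\hat\mu-\delbar w+\cdots$. The omitted terms are iterated brackets of $w$ with $\hat\mu$ or $\delbar w$. They lie in $\mathcal L_\Sigma$ and have degree greater than $m$. So the right side is the generator in normal form.
\end{proof}

\subsection{Harmonic Representatives}

Let $g_\Sigma$ be the hyperbolic metric of $\Sigma$. A section $\nu$ of $K_\Sigma^{-m}\overline K_\Sigma\otimes\z_m$ is \emph{harmonic} if $\bar\nu g_\Sigma^m$ is a holomorphic section of $K_\Sigma^{m+1}\otimes\z_m$. Since $K_\Sigma^{-m}$ has no nonzero holomorphic sections, the Hodge theorem says that every $\nu$ can be written uniquely as
\begin{equation}\label{eq-hodge}
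\nu=\tilde\nu+\delbar w,\qquad\tilde\nu\text{ harmonic},\quad w\in\Gamma(K_\Sigma^{-m}\otimes\z_m);
\end{equation}
see \cite[\S8]{Nol}. Call a $\g$-complex structure \emph{harmonic} if all of its natural coordinates $\mu_m$ are harmonic, and let $\HMg$ be the space of these. After Lemma \ref{realization}, the next argument is the usual gauge fixing for a nilpotent differential graded Lie algebra (compare \cite{GM}).

\begin{theorem}\label{harmonic}
Each $\mathcal N$-orbit in $\Mg$ contains exactly one harmonic structure. The resulting retraction $\rho:\Mg\to\HMg$ is continuous and $\Diff^+(S)$-equivariant.
\end{theorem}

\begin{proof}
By Lemma \ref{realization} we may work with $\mathcal N_\Sigma$-orbits. Suppose that $\Phi$ and $(\exp w)\Phi$ are both harmonic, with $0\neq w\in\n_\Sigma$. Let $w_m$ be the lowest nonzero part of $w$. Lemma \ref{leading} shows that $\delbar w_m$ is harmonic, and then $w_m=0$ by uniqueness in \eqref{eq-hodge}. This contradiction proves uniqueness.

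For existence, suppose that $\mu_k$ is harmonic for $k<m$. Write $\mu_m=\tilde\mu_m+\delbar w$ and apply $\exp(-w)$. By Lemma \ref{leading}, the new structure is harmonic through degree $m$. After finitely many steps it is harmonic.

In each step $w=(\delbar^*\delbar)^{-1}\delbar^*\mu_m$. Identify the bundles $K_\Sigma^{-1}$ for varying $\Sigma$ by projecting them to a reference $(1,0)$-bundle. The metric $g_\Sigma$ depends smoothly on $\Sigma$, so $\delbar^*\delbar$ is an invertible elliptic operator whose coefficients depend smoothly on $\Sigma$. Hence $w$ depends continuously on $(\Sigma,\mu)$ in every Sobolev norm. Applying $\exp(-w)$ is polynomial in $w$, $\mu$ and their derivatives, so $\rho$ is continuous. Equivariance follows from uniqueness, because $\Diff^+(S)$ normalizes $\mathcal N$ and preserves harmonicity.
\end{proof}

\section{Relation to Hitchin Components}\label{sec-hitchin}

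We write the fiber of $\Qg$ invariantly as $\bigoplus_{m\geq2}H^0(\Sigma,K_\Sigma^{m+1})\otimes\z_m$, and recall two theorems.

For fixed $\Sigma$, Hitchin \cite{Hit} constructs a diffeomorphism from $\bigoplus_{m\geq1}H^0(\Sigma,K_\Sigma^{m+1})\otimes\z_m$ onto $\Hit(S,G_\bbR)$ that takes the summand $m=1$ onto the Fuchsian locus. Setting the quadratic differential to zero and letting $\Sigma$ vary gives a smooth $\Mod(S)$-equivariant map
\[
\Psi:\Qg\to\Hit(S,G_\bbR).
\]
Labourie \cite{Lab17} proves that $\Psi$ is a diffeomorphism when $\g$ has rank two. For $\mathfrak{sl}_3$ this goes back to Labourie \cite{Lab07} and Loftin \cite{Lof}.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{harmonic}, two structures are $\Gg$-equivalent exactly when their images under $\rho$ are $\Diff_0(S)$-equivalent. So $\rho$ and the inclusion $\HMg\subset\Mg$ induce mutually inverse, continuous, $\Mod(S)$-equivariant maps between $\Tg$ and $\HMg/\Diff_0(S)$.

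The space of complex structures is a principal $\Diff_0(S)$-bundle over $\mathcal T(S)$ \cite{EE}, and $\HMg$ is an equivariant vector bundle of finite rank over it. The maps $\mu_m\mapsto\bar\mu_mg_\Sigma^m$ identify the quotient with $\Qg$. This gives the canonical homeomorphism.

The base $\mathcal T(S)$ is diffeomorphic to $\bbR^{6g-6}$. By Riemann--Roch, $\Qg$ is therefore diffeomorphic to a Euclidean space of dimension
\[
\sum_{i=1}^r(2g-2)(2m_i+1)=(2g-2)\dim\g,
\]
and so to $\Hit(S,G_\bbR)$. By Hitchin's theorem, the fiberwise derivative of $\Psi$ along the zero section maps $\Qg$ isomorphically onto the normal bundle of the Fuchsian locus. This proves (a). Composing $\Tg\to\Qg$ with $\Psi$ proves (b).
\end{proof}

\begin{corollary}
For every $\g$, the action of $\Mod(S)$ on $\Tg$ is proper, and the quotient is an orbifold vector bundle over the moduli space of Riemann surfaces.
\end{corollary}

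\section{The Classical Types}\label{sec-classical}

It remains to compare our construction with that of \cite{Tho}, which we recall.

Let $\g$ be classical, with defining representation of dimension $N$. The \emph{matrix ideal} of $\Phi$ at $x$ consists of the polynomials $P\in\Sym(T_x^\bbC S)$ for which the matrix $P(\Phi_1,\Phi_2)$ vanishes. In type $D$, Thomas modifies this ideal at points where it has codimension less than $N$; we will avoid those points. A symplectomorphism of $T^*S$ preserving the zero section acts on Taylor series along the zero section, and so on fields of ideals. The space $\Thg$ is the quotient of $\Mg$ by the action, through matrix ideals, of the Hamiltonian diffeomorphisms that preserve the zero section. In types $B$, $C$ and $D$ these are required to commute with $\iota:(x,\xi)\mapsto(x,-\xi)$.

Let $\psi$ be a symplectomorphism preserving the zero section, with restriction $\phi$ to $S$. The symplectic form identifies the normal bundle of the zero section with $T^*S$. So if $F$ vanishes to order $k$ along the zero section, then
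\begin{equation}\label{eq-leading}
\psi_*F-\phi_*F\ \text{ vanishes to order }k+1,
\end{equation}
where $\phi$ acts through its cotangent lift. If $\psi$ is Hamiltonian, then $\phi$ is homotopic to the identity, and so lies in $\Diff_0(S)$.

\subsection{Types $A$, $B$ and $C$}

\begin{lemma}\label{jets}
For every $k$ there are $H_m\in\Gamma(\Sym^mTS)$, $2\leq m\leq k$, such that on Taylor series $\psi_*$ differs from
\[
\phi_*\exp(\ad H_2)\cdots\exp(\ad H_k)
\]
by an operator raising the order of vanishing by at least $k$. If $\psi$ commutes with $\iota$, we may take $H_m=0$ for even $m$.
\end{lemma}

\begin{proof}
The case $k=1$ is \eqref{eq-leading}. Given the claim for $k$, let $T$ be $\psi_*$ followed by the inverse of the displayed operator. Then $T$ is a real Poisson automorphism and $T-1$ raises order by at least $k$. Its part $\delta$ of order exactly $k$ is a derivation of both the product and the bracket. So $\delta$ is a homogeneous, fiberwise polynomial, symplectic vector field on $T^*S$.

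Let $E$ be the Euler vector field and $\omega$ the symplectic form. The closed form $\alpha=\omega(\delta,\cdot)$ has Lie derivative $(k+1)\alpha$ along $E$, so $(k+1)\alpha=d(\alpha(E))$. Thus $\delta=\ad H_{k+1}$ for some $H_{k+1}\in\Gamma(\Sym^{k+1}TS)$, which gives the claim for $k+1$. If $T$ commutes with $\iota$ and $k$ is odd, then $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}(a)]
By Example \ref{ex-classical}, the map $F\otimes\varepsilon_m\mapsto F$ identifies $\mathcal J$ with the polynomials without constant term modulo degree greater than $m_r$ in type $A$, and with the odd such polynomials in types $B$ and $C$. It respects brackets and takes the $\mathcal O$-module structure to multiplication of polynomials.

The matrix ideal of $\Phi$ is generated by the image of $\bar p-\hat\mu$ and the monomials of degree $N$. Symplectomorphisms preserve the ideal generated by those monomials, and that ideal contains every term discarded in passing to $\mathcal J$. So if $\psi$ acts on $\Gamma(\mathcal J)$ as $\gamma\in\Gg$ does, it takes the matrix ideal of $\Phi$ to that of $\gamma\Phi$.

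By Lemma \ref{jets} with $k=m_r$, each of Thomas' higher diffeomorphisms acts on $\Gamma(\mathcal J)$ as some element of $\Gg$. Conversely, let $H_t\in\ham$ generate $\gamma_t$. Regard $H_t$ as a function on $T^*S$, and multiply it by an $\iota$-invariant cutoff equal to $1$ near the zero section. The resulting Hamiltonian flow $\psi_t$ preserves the zero section, and commutes with $\iota$ in types $B$ and $C$. With the appropriate sign of the Hamiltonian, $(\psi_t)_*$ satisfies the same differential equation on $\Gamma(\mathcal J)$ as $\gamma_t$. So $\gamma_t^{-1}(\psi_t)_*$ is constant, and the two agree. By Lemma \ref{flows} the two groups have the same orbits. The remaining assertions follow from Theorem \ref{main}.
\end{proof}

\begin{remark}
Lemma \ref{jets} does not assume that $\psi$ is Hamiltonian. So any symplectomorphism preserving the zero section and restricting to an element of $\Diff_0(S)$ acts on higher complex structures as a higher diffeomorphism does. This shows that there are no exotic degree-$n$ mapping classes, answering a question of Thomas recorded in \cite[\S4]{Nol}.
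\end{remark}

\subsection{Type $D$}

Let $\g=\mathfrak{so}_{2n}$ with $n\geq4$, and fix $\Sigma$. Each section $\sigma$ of $K_\Sigma^{1-n}\overline K_\Sigma$ defines a $\g$-complex structure
\[
\Phi_\sigma=e\,dz+\sigma s\,d\bar z,
\]
with $s$ as in Example \ref{ex-classical}. Where $\sigma\neq0$, the matrices $1,\varepsilon_1,\dots,\varepsilon_{2n-2},\sigma s$ are linearly independent. By \eqref{eq-s}, the matrix ideal there is
\begin{equation}\label{eq-ideal}
\mathcal I_\sigma=\langle\,p\bar p,\ \bar p^2-\sigma^2p^{2n-2}\,\rangle.
\end{equation}
It has codimension $2n$ and contains all monomials of degree at least $2n-1$. The next proposition shows that $\sigma^2$ cannot be changed by any Hamiltonian diffeomorphism, whether or not it commutes with $\iota$.

\begin{proposition}\label{rigid}
Let $\sigma$ and $\tau$ have finitely many zeros. Let $\psi$ be a symplectomorphism of $T^*S$ that preserves the zero section and restricts to $\phi\in\Diff_0(S)$. If $\psi^*$ takes the matrix ideal of $\Phi_\sigma$ to that of $\Phi_\tau$, then $\sigma^2=\tau^2$.
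\end{proposition}

\begin{proof}
Work near a point $x$ with $\tau(x)\neq0$ and $\sigma(\phi(x))\neq0$. Such points are dense. By \eqref{eq-leading}, the quadratic part of $\psi^*(\bar p^2-\sigma^2p^{2n-2})$ is $(\phi^*\bar p)^2$. By \eqref{eq-ideal}, the quadratic part of any element of $\mathcal I_\tau$ is divisible by $\bar p$. So $\phi^*\bar p$ is a multiple of $\bar p$ on a dense set, and $\phi$ is holomorphic. A holomorphic automorphism of $\Sigma$ isotopic to the identity is trivial, so $\phi$ is the identity.

Now compute in the quotient by $\mathcal I_\tau$ at $x$. It has basis $1,p,\dots,p^{2n-2},\bar p$, and every monomial of degree at least $2$ lies in $p^2\bbC[p]$. By \eqref{eq-leading},
\[
\psi^*p=Up,\qquad\psi^*\bar p=\bar p+q,
\]
with $U\in1+p\,\bbC[p]$ and $q\in p^2\bbC[p]$. From $0=\psi^*(p\bar p)=Upq$ we see that $q$ is a multiple of $p^{2n-2}$. Hence
\[
\psi^*(\bar p^2)=\bar p^2=\tau^2p^{2n-2}.
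\]
On the other hand, $\psi^*(\sigma^2p^{2n-2})=\sigma^2p^{2n-2}$, because by \eqref{eq-leading} the difference vanishes to order $2n-1$. Therefore
\[
0=\psi^*(\bar p^2-\sigma^2p^{2n-2})=(\tau^2-\sigma^2)\,p^{2n-2}.
\]
So $\sigma^2=\tau^2$ on a dense set, and thus everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}(b)]
Choose $\sigma_0$ transverse to the zero section, so that it has finitely many zeros. The map
\[
C^\infty(S,\bbR)\to\Thg,\qquad u\mapsto[\Phi_{\exp(u)\sigma_0}]
\]
is continuous, and it is injective by Proposition \ref{rigid}. By invariance of domain, a $d$-manifold admits no continuous injection from $\bbR^{d+1}$. So $\Thg$ is not a finite-dimensional manifold.
\end{proof}

In contrast, $\ham$ contains the summand of Hamiltonians with values in $\bbC s$. By Lemmas \ref{realization} and \ref{leading}, the group $\Gg$ changes $\sigma$ by an arbitrary $\delbar$-exact term. What survives of $\sigma$ in $\Tg$ is a holomorphic differential of degree $n$, the degree of the Pfaffian.

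\end{document}
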